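# Nonnegative curvature of Heckman–Opdam and Dunkl Laplacians, and Littlewood–Paley inequalities with universal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every compact Heckman–Opdam Laplacian and every rational Dunkl Laplacian with nonnegative multiplicity satisfies the Bakry–Émery inequality $\Gamma_2\ge0$. It follows that all the $g$-functions of Langen and Rösler are bounded on $L^p$ for $1<p<\infty$. For $p\ge2$, the full square function has norm at most $\sqrt p$ and the full Riesz transform has norm at most $Cp$, uniformly in the rank, the root system and the multiplicity. We also obtain weak type $(1,1)$ and the sharp dependence on the number of reflections for $p<2$.

## 1. Introduction

### Setting

Let $R$ be a crystallographic, possibly non-reduced, root system in a Euclidean space $\mathfrak a$, with multiplicity $k\ge0$. Let $\mu$ be the probability measure on $\mathbb T=\mathfrak a/2\pi Q^\vee$ with density proportional to $\prod_{\alpha\in R_+}|\sin(\langle\alpha,x\rangle/2)|^{2k_\alpha}$. The Heckman–Opdam Laplacian is
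$$
Lf=\Delta f+\sum_{\alpha\in R_+}\Big(k_\alpha\cot\tfrac{\langle\alpha,x\rangle}2\,\partial_\alpha f+c_\alpha\,(f\circ s_\alpha-f)\Big),\qquad c_\alpha=\frac{k_\alpha|\alpha|^2}{4\sin^2(\langle\alpha,x\rangle/2)}.
$$
Its carré du champ is
$$
\Gamma(f)=\tfrac12L|f|^2-\operatorname{Re}(\bar fLf)=|\nabla f|^2+\tfrac12\sum_{\alpha\in R_+}c_\alpha|f\circ s_\alpha-f|^2 .
$$
We write $\Gamma(f,g)$ for its real polarization, and put $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$.

Let $\Lambda=\sqrt{-L}$, $P_t=e^{-t\Lambda}$ and $u(x,t)=P_tf(x)$. Define
$$
\widetilde\Gamma(u)=\Gamma(u)+|\partial_tu|^2,\qquad Gf=\Big(\int_0^\infty t\,\widetilde\Gamma(u)\,dt\Big)^{1/2},\qquad \mathcal Rf=\Gamma(\Lambda^{-1}f)^{1/2},
$$
with the convention $\Lambda^{-1}1=0$. The function $g_\nabla$ is defined like $G$, with $|\nabla_xu|^2$ in place of $\Gamma(u)$.

The function $G$ dominates every square function in the main theorem of Langen and Rösler [LR]. In their notation, for $|\xi|\le1$,
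$$
g_{\partial_\xi}\le g_\nabla\le G,\qquad g_0^\alpha\le\frac{\sqrt2\,G}{\sqrt{k_\alpha}\,|\alpha|},\qquad g_{\Delta_k}\le\sqrt2\,G,\qquad g_{\widetilde D_\xi}\le g_{\widetilde\nabla_k}\le\Big(1+2\sum_{R_+}k_\alpha\Big)^{1/2}G .
$$
These follow from the definitions and Cauchy–Schwarz. For real $f$ one has $g_{\Delta_k}f=\sqrt2\,Gf$.

### Previous results

Langen and Rösler [LR, Theorem 5.2] prove that $g_{\partial_\xi},g_\nabla,g_0,g_{\Delta_k}$ are bounded for $1<p\le2$. For all $1<p<\infty$ they bound $g_{\widetilde D_\xi}$, $g_{\widetilde\nabla_k}$ and the Riesz transforms built from Cherednik operators. Their constants depend on $R$ and $k$. For $p>2$ they bound $g_\nabla$ only on Weyl-invariant functions.

In the rational Dunkl setting, Dziubański and Hejna [DH] bound the carré du champ square function for all $1<p<\infty$, with constants depending on the Dunkl structure. They use kernel estimates which, as noted in [LR], are not available in the compact setting. Li and Zhao [LZ] obtain constants depending on $p$ and $|R_+|$ for $p\le2$. For the group $\mathbb Z_2^n$ they also prove a curvature inequality and obtain constants depending only on $p$ for $p\ge2$. Quantitative bounds for rational Dunkl Riesz transforms are in [He, DW, Mu]. For general inputs in higher rank, these depend on the root data.

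### New results

Let $N$ be the number of distinct reflections $s_\alpha$ with $k_\alpha>0$.

**Theorem 1.** *For every $R$ and every $k\ge0$:*

(a) *If $2\le p<\infty$, then $\|Gf\|_p\le\sqrt p\,\|f\|_p$.*

(b) *If $1<p\le2$, then*
$$
\|Gf\|_p\le\frac{(N+1)^{1/p-1/2}}{p-1}\|f\|_p .
$$
*Moreover, $\|Gf\|_{1,\infty}\le5\sqrt{N+1}\,\|f\|_1$. For $g_\nabla$, both bounds hold with $N$ replaced by $0$.*

Thus all the $g$-functions in [LR, Theorem 5.2] are bounded for $1<p<\infty$ and are of weak type $(1,1)$. The main new ingredient is the following inequality.

**Theorem 2.** *$\Gamma_2(f)\ge0$ for every smooth $f$. This holds for every compact Heckman–Opdam Laplacian, and for the rational Dunkl Laplacian of every finite reflection group, whenever $k\ge0$.*

**Theorem 3.** *There is an absolute constant $C$ such that, for every $R$ and $k\ge0$:*

(a) *If $2\le p<\infty$, then $\|\mathcal Rf\|_p\le Cp\,\|f\|_p$.*

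(b) *$\|\mathcal Rf\|_{1,\infty}\le2\sqrt{N+1}\,\|f\|_1$, and $\|\mathcal Rf\|_p\le C_p(N+1)^{1/p-1/2}\|f\|_p$ for $1<p<2$. For $|\nabla\Lambda^{-1}f|$, both bounds hold with $N$ replaced by $0$.*

Section 6 shows that the order $\sqrt p$ and all the powers of $N$ are optimal. Corollary 7 removes the restriction to $\mathbb Z_2^n$ from the theorem of Li and Zhao.

The passage from a gradient estimate to a square function estimate goes back to Stein and Meyer [St, Me]. Analogues of Theorem 3(a) are known for diffusions with nonnegative curvature [Ba] and for translation-invariant jump generators [LP, JMP, DIPV]. Our proof uses neither the diffusion property nor a group structure. The parts (b) adapt known methods, credited where they are used.

### Standard facts

We take the following from [LR, §§2–4].

- $L$ maps $C^{m+2}(\mathbb T)$ continuously into $C^m(\mathbb T)$ and is symmetric in $L^2(\mu)$.
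- The algebra $\mathcal T$ of trigonometric polynomials is spanned by eigenfunctions of $L$, and $\ker L$ consists of the constants.
- $e^{tL}$ and $P_t$ are symmetric Markov semigroups with smooth kernels.

The two semigroups are related by
$$
P_t=\int_0^\infty e^{sL}\eta_t(s)\,ds,\qquad \eta_t(s)=(4\pi)^{-1/2}\,t\,s^{-3/2}e^{-t^2/4s}.\tag{1}
$$
For $P^*f=\sup_t|P_tf|$ and $p'=p/(p-1)$, we have
$$
\|P^*f\|_p\le p'\|f\|_p,\qquad \mu(P^*f>s)\le2\|f\|_1/s.\tag{2}
$$
The first bound is the theorem of Rota combined with Doob's inequality [St, Ch. IV]. The second follows from (1) and Hopf's maximal ergodic inequality; see [LLL, §2].

## 2. An inequality for dihedral groups

For an affine hyperplane $H$, let $n_H$ be a unit normal, $\ell_H$ the corresponding signed distance, and $s_H$ the reflection. For real $f$, put
$$
F_H=f-f\circ s_H,\qquad L_Hf=\frac{2\partial_{n_H}f}{\ell_H}-\frac{F_H}{\ell_H^2},\qquad \Gamma_H(f)=\frac{F_H^2}{2\ell_H^2}.
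$$
Then $\Gamma_H$ is the carré du champ of $L_H$. For two hyperplanes, define
$$
Q_{H,K}(f)=\tfrac12L_K\Gamma_H(f)-\frac{F_H\,L_KF_H}{2\ell_H^2}.
$$
The derivatives of $f$ cancel, leaving
$$
Q_{H,K}(f)=-\frac{\langle n_H,n_K\rangle F_H^2}{\ell_H^3\,\ell_K}+\frac1{2\ell_K^2}\Big(\Gamma_H(f)\circ s_K+\Gamma_H(f)-\frac{F_H\,(F_H\circ s_K)}{\ell_H^2}\Big).\tag{3}
$$
In particular, $Q_{H,H}=0$.

**Lemma 4.** *Let $d\ge1$. Give the lines $H_j=e^{i\pi j/(2d)}\mathbb R\subset\mathbb C$, $0\le j<2d$, weights $\kappa_j\ge0$ depending only on the parity of $j$. For every real function $f$ and every $z_0$ outside the lines of positive weight,*
$$
\sum_{i,j}\kappa_i\kappa_j\,Q_{H_i,H_j}(f)(z_0)\ge0 .
$$

**Proof.** By homogeneity, assume $|z_0|=1$ and $\sum\kappa_j=1/4$. Put
$$
D=\sum_j\kappa_jL_{H_j},\qquad \tau=\frac{\kappa_0-\kappa_1}{\kappa_0+\kappa_1}\in[-1,1],\qquad \sigma=\sqrt{1-\tau^2},\qquad E=z^d+\tau\bar z^d .
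$$
The operator $D$ commutes with each reflection $z\mapsto\omega^j\bar z$, where $\omega=e^{i\pi/d}$. For smooth $f$, the sum in the lemma is therefore the form $\Gamma_2$ of the operator $D$. If $Df\equiv0$, it equals $\frac14D^2(f^2)(z_0)$. We will reduce to this case and identify the resulting form with a Gram matrix.

*Step 1: the action of $D$.* For a holomorphic polynomial $g$,
$$
L_{H_0}g=4\,\frac{g(z)-g(\bar z)-(z-\bar z)g'(z)}{(z-\bar z)^2}.
$$
Expanding and rotating gives
$$
L_{H_j}z^a=-4\sum_{l=1}^{a-1}(a-l)\,\omega^{jl}z^{a-l-1}\bar z^{\,l-1}.
$$
For $0<l<2d$, the sum $4\sum_j\kappa_j\omega^{jl}$ equals $\tau$ if $l=d$ and vanishes otherwise. Hence
$$
Dz^a=0,\qquad Dz^{d+a}=-\tau a\,z^{a-1}\bar z^{\,d-1}\qquad(0\le a\le d).\tag{4}
$$

The operator $D$ commutes with complex conjugation. It satisfies $D(fg)=fDg+gDf$ when $g$ is invariant under all the reflections, and $D|z|^{2b}=b|z|^{2b-2}$. With $m=\min(a,b)$, we obtain
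$$
\begin{aligned}
D(z^a\bar z^b)&=m\,z^{a-1}\bar z^{b-1}&&(a,b\ge0,\ |a-b|\le d),\\
D(z^a\bar z^bE)&=z^{a-1}\bar z^{b-1}\big[mE+\sigma^2(b-m)z^d\big]&&(0\le a,b\le d),\\
D(z^a\bar z^b|E|^2)&=z^{a-1}\bar z^{b-1}\big[m|E|^2+\sigma^2d\,|z|^{2d}\big]&&(0\le a,b\le d).
\end{aligned}\tag{5}
$$
The first line, and the second for $a\ge b$, follow from (4) by factoring out powers of $|z|^2$. For $a<b$, use $E=\tau\bar E+\sigma^2z^d$. For the third line, note that $|E|^2=\bar z^dE+\tau z^dE$ is invariant, and that the second line gives $D|E|^2=\sigma^2d\,|z|^{2d-2}$.

*Step 2: interpolation.* Put $X_a=z^a$ and $Y_a=z^aE$ for $0\le a\le d$. Let $V$ be the complex span of these polynomials and their conjugates. By (5), $DV=0$.

On the unit circle, $V$ restricts to the space of all trigonometric polynomials of degree at most $2d$. The orbit of $z_0$ has at most $4d$ points, so some real element of $V$ agrees with $f$ on that orbit. By (3), only these values matter. It therefore suffices to prove that the Hermitian form
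$$
B(f,g)=D^2(f\bar g)(z_0)
$$
is positive semidefinite on $V$.

*Step 3: the matrix of $B$.* Set
$$
p_a=z_0^{-a}X_a,\qquad q_a=z_0^{-a-d}Y_a,\qquad g^*=-z_0^{-4d}\,\bar g,\qquad \beta=\tau z_0^{-2d},\qquad \gamma=1+\beta .
$$
Thus $E(z_0)=z_0^d\gamma$. Write $\psi(a)=a(a-1)$ and $\nu=(a+b-d)_+$. Applying (5) twice gives
$$
\begin{aligned}
B(p_a,p_b)&=\psi(m),\\
B(q_a,p_b)&=(\gamma-\sigma^2)\psi(m)+\sigma^2\psi(b),\\
B(q_a,q_b)&=|\gamma|^2\psi(m)+\sigma^2\big(\psi(d)+2dm\big).
\end{aligned}\tag{6}
$$
We also have
$$
\begin{aligned}
B(p_a,p_b^*)&=\bar\beta\,\psi(\nu),\qquad\qquad B(q_a,p_b^*)=\bar\gamma\,\psi(\nu),\\
B(q_a,q_b^*)&=\begin{cases}|\gamma|^2\psi(\nu)+\sigma^2\big(\psi(d)+2d\nu\big),&a+b\ge d,\\ \sigma^2\big(\bar\gamma\,\psi(a+b)-\bar\beta\,\psi(d)\big),&a+b\le d.\end{cases}
\end{aligned}\tag{7}
$$
The first formula in (7) follows from (4) and (5). For the others, observe that $Y_d+\bar Y_d$ is invariant and annihilated by $D$. Hence $D(gY_d)=-D(g\bar Y_d)$ for $g\in V$. This reduces them to (6), through the factorizations
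$$
\begin{aligned}
&Y_aX_b=X_\nu Y_d,&&Y_aY_b=Y_\nu Y_d&&(a+b\ge d),\\
&Y_aX_b=Y_{a+b},&&Y_aY_b=\tau Y_{a+b}\bar Y_0+\sigma^2X_{a+b}Y_d&&(a+b\le d).
\end{aligned}
$$
All remaining entries are determined by Hermitian symmetry and
$$
B(f^*,g^*)=\overline{B(f,g)},\qquad B(f,g^*)=B(g,f^*).\tag{8}
$$

*Step 4: a Gram representation.* Inner products are linear in the first variable. Since $|\beta|\le1$, there are unit vectors $\xi,\eta\in\mathbb C^2$ with $\langle\xi,\eta\rangle=\bar\beta$. Put $\xi'=\xi-\bar\beta\eta$ and $\eta'=\eta-\beta\xi$. Then
$$
\langle\xi',\eta\rangle=\langle\xi,\eta'\rangle=0,\qquad \langle\xi',\xi\rangle=\langle\eta',\eta\rangle=|\xi'|^2=|\eta'|^2=\sigma^2,\qquad \langle\xi',\eta'\rangle=-\bar\beta\sigma^2 .
$$

Let $\Pi$ be the set of ordered pairs of distinct elements of $\{1,\dots,d\}$, so $|\Pi|=\psi(d)$. For $I\subset\{1,\dots,d\}$, define functions on $\Pi$ by
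$$
\chi_I(i,j)=1_I(i)1_I(j),\qquad \epsilon_I(i,j)=1_I(i)-1_I(j).
$$
They satisfy
$$
\langle\chi_I,\chi_J\rangle=\psi(|I\cap J|),\qquad \langle\epsilon_I,\epsilon_J\rangle=2d\,|I\cap J|-2|I||J| .
$$
Let $I_a$ consist of the first $a$ elements and $J_b$ of the last $b$ elements. Then $|I_a\cap J_b|=\nu$. Assign vectors in $\ell^2(\Pi;\mathbb C^2)\oplus\ell^2(\Pi;\mathbb C^2)\oplus\mathbb C$ as follows:
$$
\begin{aligned}
p_a&\mapsto(\chi_{I_a}\xi,\ 0,\ 0),& q_a&\mapsto(\xi'+\bar\gamma\chi_{I_a}\eta,\ \ \sigma\epsilon_{I_a}\xi,\ \ \sqrt2\,\sigma a),\\
p_b^*&\mapsto(\chi_{J_b}\eta,\ 0,\ 0),& q_b^*&\mapsto(\eta'+\gamma\chi_{J_b}\xi,\ -\sigma\epsilon_{J_b}\eta,\ \ \sqrt2\,\sigma b).
\end{aligned}
$$
Since $\beta\bar\gamma=\gamma-\sigma^2$, their inner products give (6), the first line of (7), and the entries obtained from these by (8). The vectors assigned to $q_a$ and $q_b^*$ have inner product
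$$
\sigma^2\big[\bar\gamma\,\psi(a+b)-\bar\beta\,(\psi(d)+2d\nu)\big]+\beta\bar\gamma^2\psi(\nu).
$$
For $a+b\le d$, this is (7). For $a+b=d+\nu$, it is (7) because $\psi(d+\nu)=\psi(d)+2d\nu+\psi(\nu)$.

Thus the matrix of $B$ on a spanning family of $V$ is a Gram matrix, and $B\ge0$. ∎

## 3. Proof of Theorem 2

We may take $f$ real. Since $\Gamma_2(f)$ is continuous, it suffices to work at a point $x$ on no reflecting hyperplane.

In both settings,
$$
L=\Delta+\sum_H\kappa_HL_H ,
$$
where the sum runs over a family of hyperplanes, called walls, with weights $\kappa_H>0$. The weighted family is invariant under each $s_H$. In the rational case this is the usual formula for the Dunkl Laplacian.

In the compact case, regard $f$ as a periodic function on $\mathfrak a$. Give the hyperplane $\{\langle\alpha,x\rangle=2\pi l\}$ the weight $k_\alpha$, for $\alpha\in R_+$ and $l\in\mathbb Z$, and add the weights of coinciding hyperplanes. The reflection in this hyperplane acts as $s_\alpha$ on periodic functions. The formula then follows from
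$$
\cot\frac t2=\mathrm{p.v.}\sum_{l\in\mathbb Z}\frac2{t-2\pi l},\qquad \frac1{4\sin^2(t/2)}=\sum_{l\in\mathbb Z}\frac1{(t-2\pi l)^2}.
$$
These series converge locally uniformly, with all derivatives, away from their poles. The weighted family is invariant because $R$ is crystallographic and $k$ is Weyl-invariant.

For each of the finitely many classes $\mathcal A$ of parallel walls, put
$$
L_{\mathcal A}=\sum_{H\in\mathcal A}\kappa_HL_H,\qquad \Gamma_{\mathcal A}=\sum_{H\in\mathcal A}\kappa_H\Gamma_H .
$$
Also put $L_0=\Delta$ and $\Gamma_0(f)=|\nabla f|^2$. Then $\Gamma_2(f)$ is the sum of
$$
\Gamma_2^{i,j}=\tfrac12L_j\Gamma_i(f)-\Gamma_i(f,L_jf),
$$
where $i,j$ range over $0$ and the classes. We split this sum into three nonnegative parts.

**Terms involving $\Delta$.** First, $\Gamma_2^{0,0}=|\nabla^2f|^2$. For a single wall, drop the subscript $H$ and put $v=F/(2\ell)$. Then
$$
\Gamma_H(f)=2v^2,\qquad L_Hf=2(\partial_nf-v)/\ell,\qquad |\nabla f|\circ s_H=|\nabla f-2\nabla(\ell v)|.
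$$
Direct differentiation gives
$$
\Gamma_2^{H,0}=2|\nabla v|^2-\frac{4v\,\partial_nv}{\ell},\qquad 
\Gamma_2^{0,H}=\frac2{\ell^2}\Big(|\ell\nabla v+vn|^2+(\partial_nf)^2-2v\,\partial_nf\Big).
$$
Their sum is $4|\nabla v|^2+2(\partial_nf-v)^2/\ell^2\ge0$. Summing over $H\in\mathcal A$ gives $\Gamma_2^{\mathcal A,0}+\Gamma_2^{0,\mathcal A}\ge0$.

**Parallel walls.** In the rational case, $\Gamma_2^{\mathcal A,\mathcal A}=\kappa_H^2Q_{H,H}=0$.

In the compact case, let $\alpha$ be the indivisible positive root normal to $\mathcal A$. Put $n=\alpha/|\alpha|$, $\theta=\langle\alpha,x\rangle/2$, $a_1=k_\alpha+k_{2\alpha}$ and $a_2=k_{2\alpha}$, with $k_{2\alpha}=0$ if $2\alpha\notin R$. Writing $F=f-f\circ s_\alpha$, we have $L_{\mathcal A}f=b\,\partial_nf-cF$, where
$$
b=|\alpha|(a_1\cot\theta-a_2\tan\theta),\qquad c=\frac{|\alpha|^2}4\Big(\frac{a_1}{\sin^2\theta}+\frac{a_2}{\cos^2\theta}\Big).
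$$
The function $\Gamma_{\mathcal A}(f)=cF^2/2$ is $s_\alpha$-invariant, and $L_{\mathcal A}$ commutes with $s_\alpha$. Hence
$$
\Gamma_2^{\mathcal A,\mathcal A}=\big(c^2+\tfrac14b\,\partial_nc\big)F^2=\frac{|\alpha|^4}{16}\Big(\frac{a_1^2}{\sin^2\theta}+\frac{a_2^2}{\cos^2\theta}+\frac{3a_1a_2}{\sin^2\theta\cos^2\theta}\Big)F^2\ge0 .
$$

**Intersecting walls.** The operator $L-\Delta-L_{\mathcal A}$ commutes with $s_H$ for $H\in\mathcal A$. Therefore
$$
\sum_{\mathcal A\ne\mathcal B}\Gamma_2^{\mathcal A,\mathcal B}=\sum_H\kappa_H\ \mathrm{p.v.}\!\sum_{K\nparallel H}\kappa_K\,Q_{H,K}(f).\tag{9}
$$
Let $\Sigma_\rho$ be the finite part of this sum consisting of the pairs with $\operatorname{dist}(x,H\cap K)\le\rho$. Group these pairs by their intersection $X=H\cap K$.

The walls containing $X$ form a finite weighted family invariant under its own reflections. In the plane through $x$ orthogonal to $X$, they are equiangular lines, and lines two steps apart have equal weights. If their number is odd, add the bisectors with weight zero. Lemma 4, together with (3) and $Q_{H,H}=0$, shows that each group has nonnegative sum. Thus $\Sigma_\rho\ge0$. This finishes the rational case.

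In the compact case, it remains to show that $\Sigma_\rho$ converges to (9) as $\rho\to\infty$. The second term of (3) is absolutely summable over $(H,K)$. Indeed, $f$ and $\sum_H\kappa_H\Gamma_H(f)\le\Gamma(f)$ are bounded, and $\sum_K\kappa_K\ell_K(x)^{-2}<\infty$.

For the first term, fix $H$ and a class $\mathcal B$ not containing it. Orient the walls $K\in\mathcal B$ alike, and put $a=\langle n_H,n_K\rangle$. Then
$$
\operatorname{dist}(x,H\cap K)^2=\ell_H^2+\frac{(\ell_K-a\ell_H)^2}{1-a^2}.
$$
So the truncation restricts $\ell_K$ to an interval centred at $a\ell_H$, whose length tends to infinity with $\rho$.

The sums of $\kappa_K/\ell_K$ over intervals centred at $0$ are bounded and converge to the principal value. Moving the centre to $a\ell_H$ adds or removes $O(1+|\ell_H|)$ terms. These terms are uniformly bounded, and for fixed $H$ they tend to zero as $\rho\to\infty$. Since $\sum_H\kappa_H(1+|\ell_H|)|\ell_H|^{-3}<\infty$, dominated convergence applies. Hence (9) is nonnegative. ∎

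**Corollary 5.** *For $f\in\mathcal T$, we have $\Gamma(e^{tL}f)\le e^{tL}\Gamma(f)$ and $\Gamma(P_tf)\le P_t\Gamma(f)$.*

**Proof.** The derivative of $s\mapsto e^{sL}\Gamma(e^{(t-s)L}f)$ is $2e^{sL}\Gamma_2(e^{(t-s)L}f)\ge0$. This gives the first inequality. The second follows from (1) and Jensen's inequality. ∎

## 4. Square functions

Write $\widetilde L=L+\partial_t^2$ and $\iint F=\int_0^\infty\!\int_{\mathbb T}tF\,d\mu\,dt$.

**Lemma 6.** *Let each component of $U=(U_1,\dots,U_l)$ be a real-valued finite sum of functions $e^{-at}g(x)$, with $a\ge0$ and $g$ smooth. Let $\Phi\ge0$ be smooth and convex on a compact convex set containing the range of $U$. Then*
$$
\mathcal D:=\widetilde L\Phi(U)-\nabla\Phi(U)\cdot\widetilde LU\ge0,\qquad \iint\widetilde L\Phi(U)\le\int\Phi(U(\cdot,0))\,d\mu .
$$
*Suppose also that $x$ lies on no wall, and that $\nabla^2\Phi\ge\theta I$ on a convex set containing $U(x,t)$ and all $U(s_\alpha x,t)$ with $k_\alpha>0$. Then $\mathcal D\ge\theta\sum_j\widetilde\Gamma(U_j)$ at $(x,t)$. If only $\nabla^2\Phi(U(x,t))\ge\theta I$, then $\mathcal D\ge\theta|\nabla_{x,t}U|^2$ there.*

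**Proof.** With $i$ running over the space and time coordinates,
$$
\mathcal D=\sum_i\nabla^2\Phi(U)[\partial_iU,\partial_iU]+\sum_\alpha c_\alpha\big[\Phi(U\circ s_\alpha)-\Phi(U)-\nabla\Phi(U)\cdot(U\circ s_\alpha-U)\big].
$$
Taylor's formula gives the pointwise assertions. Put $y(t)=\int\Phi(U)\,d\mu$. The derivatives of $y$ decay exponentially, and $\int L\Phi(U)\,d\mu=0$. Thus
$$
\iint\widetilde L\Phi(U)=\int_0^\infty t\,y''(t)\,dt=y(0)-y(\infty)\le y(0).\qquad∎
$$

It suffices to prove Theorem 1 for $f\in\mathcal T$. The general case follows by density, smoothness of the Poisson kernel and Fatou's lemma.

### Proof of Theorem 1(a)

The case $p=2$ is contained in (b), so let $r=p/2>1$. We use an analytic form of Garsia's lemma [Ga]. For $y\ge0$ and $v>0$, put
$$
\Phi(y,v)=\sup_{a\ge0}\big(va+ry\,a^{r-1}-a^r\big).
$$
This function is convex and nondecreasing in each variable. The maximizer is the unique solution of
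$$
va^{1-r}+r(r-1)y/a=r .
$$
The left side has strictly negative derivative in $a$, so $\Phi$ is smooth. This equation and Young's inequality give
$$
\partial_y\Phi=ra^{r-1}\ge v,\qquad 0\le\Phi(y,v)\le\frac{(ry)^r}r+\frac{v^{r'}}{r'}.\tag{10}
$$

Normalize $r\|f\|_p^2=1$. Take a strictly positive $\varphi\in\mathcal T$ with $\|\varphi\|_{r'}=1$, and put $v=P_t\varphi$. We have $\widetilde L|u|^2=2\widetilde\Gamma(u)$ and $\widetilde Lv=0$. Lemma 6 for $U=(|u|^2,v)$, with (10), gives
$$
2\iint v\,\widetilde\Gamma(u)\le\int\Phi(|f|^2,\varphi)\,d\mu\le1 .
$$
Corollary 5, together with Jensen's inequality for $\partial_tu$, gives
$$
\widetilde\Gamma(u)(\cdot,2t)\le P_t\big[\widetilde\Gamma(u)(\cdot,t)\big].
$$
By symmetry of $P_t$,
$$
\int(Gf)^2\varphi\,d\mu\le4\iint v\,\widetilde\Gamma(u)\le2=p\|f\|_p^2 .
$$
Taking the supremum over $\varphi$ finishes the proof. ∎

### Proof of Theorem 1(b)

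We use Stein's convexity method, as in [LR]. At $p=1$ we use the good-set argument of Li, Li and Li [LLL].

Let $M(x)$ be the maximum of $P^*f(x)$ and the values $P^*f(s_\alpha x)$ with $k_\alpha>0$. By (2),
$$
\|M\|_p\le(N+1)^{1/p}p'\|f\|_p,\qquad \mu(M>s)\le2(N+1)\|f\|_1/s .
$$
For $s>0$ and $1\le p\le2$, apply Lemma 6 to $u$ and
$$
\Phi(z)=(s^2+|z|^2)^{p/2}-s^p,\qquad z\in\mathbb C=\mathbb R^2 .
$$
Here $0\le\Phi(z)\le|z|^p$. The least eigenvalue of $\nabla^2\Phi$ is $p(s^2+|z|^2)^{p/2-2}\big(s^2+(p-1)|z|^2\big)$.

For $p>1$, we obtain
$$
p(p-1)\int(s^2+M^2)^{p/2-1}(Gf)^2\,d\mu\le\|f\|_p^p .
$$
Apply Hölder's inequality and let $s\to0$. Since $(p')^{1-p/2}\le(p')^{1/2}$,
$$
\|Gf\|_p\le\frac{\|M\|_p^{1-p/2}\|f\|_p^{p/2}}{\sqrt{p(p-1)}}\le\frac{(N+1)^{1/p-1/2}}{p-1}\|f\|_p .
$$

For $p=1$, we have $\nabla^2\Phi\ge(3s)^{-1}I$ on $\{|z|\le s\}$. Hence $\int_{\{M\le s\}}(Gf)^2\,d\mu\le3s\|f\|_1$, and
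$$
\mu(Gf>\lambda)\le\Big(\frac{2(N+1)}s+\frac{3s}{\lambda^2}\Big)\|f\|_1 .
$$
Choose $s=\lambda\sqrt{N+1}$.

For $g_\nabla$, repeat the argument with $M=P^*f$, using the last assertion of Lemma 6. ∎

**Corollary 7.** *Let $L$ be the rational Dunkl Laplacian of any finite reflection group, with $k\ge0$. With respect to the Dunkl measure,*
$$
\Big\|\Big(\int_0^\infty\Gamma(e^{tL}f)\,dt\Big)^{1/2}\Big\|_p\le\sqrt{p/2}\,\|f\|_p\qquad(2<p<\infty).
$$

**Proof.** The Dunkl heat semigroup is symmetric and Markov, and it acts differentiably on the Schwartz space [Rö]. So the proof of Corollary 5 applies to Schwartz functions.

Take $f,\varphi\in C_c^\infty$, with $\varphi\ge0$, normalized as in the proof of Theorem 1(a). With $\Phi$ as in (10), put
$$
V=\Phi\big(|e^{tL}f|^2,\ \varepsilon+e^{tL}\varphi\big)-\Phi(0,\varepsilon).
$$
This is a nonnegative Schwartz function of $x$. As in Lemma 6, convexity gives $(L-\partial_t)V\ge2(e^{tL}\varphi)\Gamma(e^{tL}f)$. Integrate in space and time and let $\varepsilon\to0$. Since $V(\cdot,0)$ is supported in a fixed compact set, (10) yields
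$$
2\int_0^\infty\!\!\int(e^{tL}\varphi)\,\Gamma(e^{tL}f)\le1 .
$$
Now use $\Gamma(e^{2tL}f)\le e^{tL}\Gamma(e^{tL}f)$, duality and density. ∎

## 5. The Riesz transform

In this section, $C,C_0,C_1$ denote absolute constants. The identity $\int\Gamma(f)\,d\mu=\|\Lambda f\|_2^2$ extends the formula for $\Gamma$ from $\mathcal T$ to $\operatorname{Dom}\Lambda$, with weak gradients away from the walls. Thus $\mathcal R$ is the pointwise norm of a vector-valued linear contraction on $L^2$.

**Proposition 8.** *For bounded $h$ and $q\ge2$,*
$$
\int(\mathcal Rh)^q\,d\mu\le(C_0q)^q\,\|h\|_\infty^{q-2}\|h\|_2^2 .
$$

**Proof.** By Hölder's inequality, it suffices to treat $q=2r$ with $r$ an integer. By approximation, separation of real and imaginary parts, and subtraction of the mean, we may assume that $h\in\mathcal T$ is real, has mean zero and satisfies $|h|\le1$. Put
$$
f=\Lambda^{-1}h,\qquad u=P_tf,\qquad v=P_th=-\partial_tu,\qquad w=\partial_t^2u=-Lu .
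$$
Then $|v|\le1$. Also $|w|\le2/t$, because $\int|\partial_t\eta_t|\,ds\le2/t$ in (1). Set
$$
S=\Gamma(u),\qquad S_0=\Gamma(f),\qquad S^*=P^*S_0,\qquad m_r=\int S_0^r\,d\mu .
$$
We have $m_1=\|h\|_2^2$ and $\iint w^2\le\iint\widetilde\Gamma(v)\le m_1$. By Corollary 5 and Theorem 2,
$$
S\le S^*,\qquad \widetilde LS=2\Gamma_2(u)+2\Gamma(v)\ge0 .
$$

*Step 1: integration by parts.* Let $r\ge2$ and $\phi=S^{r-1}$. Differentiate twice and use $\Gamma(u,v)^2\le S\,\Gamma(v)$. This gives
$$
m_r=\iint\partial_t^2(S^r)\le4r^2\iint\phi\,\Gamma(v)+2r\int_0^\infty tI(t)\,dt,\qquad I=\int\phi\,\Gamma(u,w)\,d\mu.\tag{11}
$$
Expanding $2\Gamma(a,b)=L(ab)-aLb-bLa$ and using the symmetry of $L$, we find
$$
I=\int\phi w^2\,d\mu-\int w\,\Gamma(u,\phi)\,d\mu .
$$
On the other hand, $\Gamma(u,w)=\Gamma_2(u)-\frac12LS$, so Theorem 2 gives $I\ge\frac12\int\Gamma(S,\phi)\,d\mu$. Writing $I=2I-I$, we conclude that
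$$
I\le2\int\phi w^2\,d\mu+\int\big[-2w\,\Gamma(u,\phi)-\tfrac12\Gamma(S,\phi)\big]\,d\mu.\tag{12}
$$
The gradient part of the last integrand is
$$
(r-1)S^{r-2}\big(-2w\,\nabla u\cdot\nabla S-\tfrac12|\nabla S|^2\big)\le2r\,\phi w^2 .
$$

*Step 2: the reflection part.* Define a symmetric measure $J$ on pairs of points by
$$
\int F\,dJ=\tfrac12\sum_\alpha\int c_\alpha(x)F(x,s_\alpha x)\,d\mu(x),
$$
and write $\delta g=g(y)-g(x)$. For $g\ge0$,
$$
\int g(x)(\delta u)^2\,dJ=\int g(y)(\delta u)^2\,dJ\le\int gS\,d\mu.\tag{13}
$$
By symmetry of $J$, the reflection part of the last integral in (12) equals
$$
\int_{\{S(y)>S(x)\}}\delta\phi\,\big[-2(w(x)+w(y))\,\delta u-\delta S\big]\,dJ .
$$
Put $W=|w(x)|+|w(y)|\le4/t$. The integrand is at most
$$
Z=\delta\phi\,(2W|\delta u|-\delta S)_+ .
$$
Since $0\le\delta\phi\le rS(y)^{r-2}\delta S$, completing the square gives
$$
Z\le2rS(y)^{r-2}\big(w(x)^2+w(y)^2\big)(\delta u)^2.\tag{14}
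$$
We estimate $\int_0^\infty t\int Z\,dJ\,dt$ by splitting the triples $(x,y,t)$ into three sets.

(i) Suppose $r=2$ or $S(x)\ge(1-1/r)S(y)$. Then $S(y)^{r-2}\le eS(x)^{r-2}$. By (13) and (14), the contribution is at most $8r\iint\phi w^2$.

(ii) Suppose (i) fails and $S(y)\le32r$. Then also $S(x)\le32r$. By (13) and (14), the contribution is at most $4r(32r)^{r-1}m_1$.

(iii) In the remaining case, $r\ge3$ and $\delta S>S(y)/r>32$. If $Z>0$, then
$$
|\delta u|>\frac{t\,\delta S}8>\frac{tS(y)}{8r}>4t .
$$
Because $|\partial_tu|\le1$, we have $|\delta u-\delta f|\le2t$. Therefore $|\delta u|\le2|\delta f|$ and $S(y)\le16r|\delta f|/t$. It follows that
$$
tZ\le16|\delta f|\,\min\big(S^*(y),\,16r|\delta f|/t\big)^{r-1}.
$$
For $r\ge3$, we have $\int_0^\infty\min(a,b/t)^{r-1}dt\le2a^{r-2}b$. Using (13) at $t=0$, then Hölder's inequality and (2), we bound the contribution by
$$
512\,r\int(S^*)^{r-2}S_0\,d\mu\le512\,r\Big(\frac{r-1}{r-2}\Big)^{r-2}m_{r-1}\le512\,e\,r\,m_{r-1}.
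$$

*Step 3: the recursion.* For $r=2$, only case (i) occurs. Then (11), (12), (2) and Theorem 1(a) give
$$
m_2\le C\iint S\,\widetilde\Gamma(v)\le C\|S^*\|_2\|Gh\|_4^2\le Cm_2^{1/2}\|h\|_4^2 .
$$
Since $|h|\le1$, this yields $m_2\le Cm_1$.

For $r\ge3$, we have proved
$$
m_r\le Cr^2\Big(\iint S^{r-1}\widetilde\Gamma(v)+(32r)^{r-1}m_1+m_{r-1}\Big).
$$
We bound the first term by a standard Carleson embedding argument. The function $\Phi(a,b)=a^{r-1}/(2-b)$ is convex on $[0,\infty)\times[0,1]$. Indeed, $c^2/(2-b)$ is jointly convex and nondecreasing in $c\ge0$, and $a^{(r-1)/2}$ is convex.

Apply Lemma 6 to $U=(S,v^2)$. Since $\widetilde LS\ge0$, we get $\widetilde L\Phi(U)\ge\frac12S^{r-1}\widetilde\Gamma(v)$. Hence $\iint S^{r-1}\widetilde\Gamma(v)\le2m_{r-1}$, and
$$
m_r\le Cr^2\big(m_{r-1}+(32r)^{r-1}m_1\big).
$$
Induction gives $m_r\le(C_1r)^{2r}m_1$. ∎

### Proof of Theorem 3(a)

Let $p\ge4$. Put $E_j=\{2^{j-1}<|h|\le2^j\}$, $h_j=h1_{E_j}$ and $A=2C_0p$. Since $\sum_{j\in\mathbb Z}2^{-|j|/4}<12$,
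$$
\{\mathcal Rh>12A\,2^i\}\subset\bigcup_j\{\mathcal Rh_j>A\,2^{i-|i-j|/4}\}.
$$
For $2\le q\le2p$, Proposition 8 bounds the measure of the $j$-th set by $2^{q(j-i+|i-j|/4)}\mu(E_j)$. Choose $q=2p$ for $j\le i$ and $q=p/2$ for $j>i$. This gives
$$
2^{ip}\mu(\mathcal Rh>12A\,2^i)\le\sum_j2^{-|i-j|}\,2^{jp}\mu(E_j).
$$
Summing over $i$ yields $\|\mathcal Rh\|_p^p\le3(48A)^p\|h\|_p^p$. Riesz–Thorin interpolation covers $2\le p\le4$. ∎

### Proof of Theorem 3(b)

We use the obstacle method of Ouyang, Spector and Stockdale [OSS], in a semigroup form as in [CJLL]. The enlargement by reflections is due to Mukherjee [Mu].

Fix $h\in L^2$ and $s,\varepsilon>0$, and put $\Lambda_\varepsilon=\Lambda+\varepsilon$. Let $g$ minimize $\langle\Lambda_\varepsilon^{-1}(h-g),h-g\rangle$ on the weakly compact convex set $\{|g|\le s\}$. Put $b=\Lambda_\varepsilon^{-1}(h-g)$ and $\Omega=\{b\ne0\}$. The first-order optimality condition gives $g=sb/|b|$ on $\Omega$.

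Let $\zeta=\bar g/|g|$, with $\zeta=0$ where $g=0$. Then $\zeta b=|b|$, so
$$
\operatorname{Re}\int\zeta(b-P_tb)\,d\mu\ge\|b\|_1-\|P_tb\|_1\ge0 .
$$
Dividing by $t$ and letting $t\to0$ gives $\operatorname{Re}\int\zeta\Lambda_\varepsilon b\,d\mu\ge0$. Since $\Lambda_\varepsilon b=h-g$, we get $\|g\|_1\le\|h\|_1$. Consequently,
$$
\mu(\Omega)\le\|h\|_1/s,\qquad \|g\|_2^2\le s\|h\|_1 .
$$

The weak gradient $\nabla b$ vanishes almost everywhere off $\Omega$. So $\Gamma(b)=0$ almost everywhere outside the union of $\Omega$ and its $N$ reflected copies. Therefore
$$
\mu\big(\Gamma(\Lambda_\varepsilon^{-1}h)^{1/2}>\lambda\big)\le\Big(\frac{N+1}s+\frac s{\lambda^2}\Big)\|h\|_1 .
$$
Take $s=\lambda\sqrt{N+1}$ and let $\varepsilon\to0$, noting that $\Gamma(\Lambda_\varepsilon^{-1}h)^{1/2}\to\mathcal Rh$ in $L^2$. For $|\nabla\Lambda^{-1}h|$, the reflected copies are not needed. Density and Marcinkiewicz interpolation finish the proof. ∎

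## 6. Sharpness

**The order $\sqrt p$.** Take $k=0$ on $\mathbb R/2\pi\mathbb Z$ and $f=\operatorname{sgn}\sin x$. Then $u=\frac2\pi\arctan(\sin x/\sinh t)$. For small $|x|$,
$$
(Gf)^2(x)=\frac4{\pi^2}\int_0^\infty\frac{t\,dt}{\sin^2x+\sinh^2t}\ge c\log\frac1{|x|}.
$$
Hence $\|Gf\|_p\ge c'\sqrt p$, while $\|f\|_p=1$.

**The powers of $N$.** We adapt Lamberton's example on the discrete cube; see [LP]. Fix $k>0$ and $1<p<2$. Constants below may depend on $k$ and $p$, but not on $N$.

Take $R=\{\pm2e_j:1\le j\le N\}$ and $f(x)=\prod_j\varphi(x_j)$, with a fixed nonzero $\varphi\in C_c^\infty(0,\pi)$. The functions $f,f\circ s_1,\dots,f\circ s_N$ have disjoint supports, and $c_\alpha\ge k$. Since $L$ is a sum of $N$ one-dimensional operators,
$$
\|\Gamma(f)^{1/2}\|_p\ge\sqrt{k/2}\,N^{1/p}\|f\|_p,\qquad \|Lf\|_p\le CN\|f\|_p.\tag{15}
$$

Let $A_p$ be the $L^p$ operator norm of either $G$ or $\mathcal R$. We claim that, for every smooth $f$ and every $\varepsilon>0$,
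$$
\|\Gamma(f)^{1/2}\|_p\le CA_p\big(\varepsilon^{-1}\|f\|_p+\varepsilon\|Lf\|_p\big).\tag{16}
$$
By density in $C^2$, it suffices to check this on $\mathcal T$. For $\mathcal R$, it follows from Taylor's formula
$$
\varepsilon\Lambda f=f-P_\varepsilon f-\int_0^\varepsilon(\varepsilon-t)P_tLf\,dt .
$$
For $G$, choose $\chi\in C_c^\infty([0,\infty))$ with $\chi(t)=t$ near $0$, and put $\chi_\varepsilon(t)=\varepsilon\chi(t/\varepsilon)$. Integration by parts gives
$$
f=-\int_0^\infty\big(\chi_\varepsilon\,P_tLf+\chi_\varepsilon''\,P_tf\big)\,dt .
$$
By Minkowski's inequality and Cauchy–Schwarz, $\Gamma(f)^{1/2}\le C\big(\varepsilon\,G(Lf)+\varepsilon^{-1}Gf\big)$. This proves (16).

Taking $\varepsilon=N^{-1/2}$ and using (15), we obtain $A_p\ge cN^{1/p-1/2}$.

Finally, let $A_1$ be the weak $(1,1)$ norm of the same operator. Interpolation with the $L^2$ bound gives $A_p\le C_pA_1^{2/p-1}$, so $A_1\ge c\sqrt N$. Thus none of the powers of $N$ in Theorems 1 and 3 can be lowered.
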